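\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\clique}{\mathrm{Clique}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\title{Every Ramsey graph is hard to certify in $\Res(s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauria, Pudl\'ak, R\"odl and Thapen showed that, in the binary encoding, resolution needs $n^{\Omega(\log n)}$ lines to prove that a given $n$-vertex graph has no clique or independent set of size $c\log n$, whatever the graph. We prove a superpolynomial bound, still for every graph, in the stronger system $\Res(s)$ for all $s\le(\log n)^{1/8}$. For constant $s$ we obtain the optimal bound $n^{\Omega(\log n)}$, and the bound $n^{(\log n)^{1-o(1)}}$ when $c\log n$ is replaced by an arbitrary size. The main tool is a lemma which finds density between very small, independently chosen sets of vertices of a Ramsey graph.
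\end{abstract}

\section*{Introduction}

Almost every graph on $n$ vertices is $c$-Ramsey for $c>2$, meaning that it has no clique or independent set of size $c\log n$. It is much less clear how to convince somebody that one particular graph is $c$-Ramsey. Lauria, Pudl\'ak, R\"odl and Thapen~\cite{LPRT} proved that, when vertices are named in binary, every resolution proof of this fact has length $n^{\Omega(\log n)}$. This matches exhaustive search, and no choice of graph avoids it.

We strengthen their theorem in two ways. The first concerns the proof system. In $\Res(s)$ a line is a disjunction of conjunctions of at most $s$ literals, so resolution is the case $s=1$. We show that every graph requires $\Res(s)$ proofs of length
\[
n^{\Omega(\log n/(s^7\log\log n))}\qquad\text{for all } s\le(\log n)^{1/8},
\]
and of length $n^{\Omega(\log n)}$ when $s$ is constant. Large values of $s$ matter because a lower bound for $s=\log n$ would settle the question, asked in~\cite{LPRT}, of what happens when vertices are named in unary. We reach a fixed power of $\log n$, but we do not settle that question.

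The second concerns the statement being proved. The graphs that are known explicitly avoid cliques and independent sets of size $(\log n)^{C}$, for a constant $C>1$~\cite{Li}, and the theorem of~\cite{LPRT} says nothing about certifying this weaker property. We show that, for constant $s$, proving \emph{any} upper bound on the size of cliques and independent sets in \emph{any} graph takes $n^{(\log n)^{1-o(1)}}$ lines.

The closest earlier result for $\Res(s)$ is due to Dantchev, Galesi, Ghani and Martin~\cite{DGGM}. They treat the binary clique formula of a random graph, for $s=o((\log\log n)^{1/3})$. Other work on clique formulas has also concentrated on random graphs. There are lower bounds for regular resolution in the unary encoding~\cite{ABRLNR}, for treelike semantic systems~\cite{dREGR}, and, when the graph is very dense, for cutting planes and bounded-depth resolution over parities in the binary encoding~\cite{dREGJR}. The complexity of proving Ramsey's theorem itself is a different problem, for which see~\cite{Pudlak}.

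\medskip

Section~1 states the results and reduces them to finding suitable sets of vertices. Section~2 deals with constant $s$, where a restriction fixing few variables is enough. For growing $s$ we have to fix almost all the variables. This leaves sets of vertices far too small for the density theorem of Pr\"omel and R\"odl~\cite{PR} used in~\cite{LPRT}. Section~3 proves a replacement for it and deduces the main theorem.

\section{Definitions and results}

A \emph{term} is a conjunction of literals, and an \emph{$s$-DNF} is a disjunction of terms with at most $s$ literals each. We use the semantic form of Kraj\'\i\v{c}ek's system $\Res(s)$~\cite{Krajicek}, which includes the usual rules. A \emph{refutation} of a CNF $\phi$ is a sequence of $s$-DNFs, ending with the constant false, in which each line is a clause of $\phi$ or a logical consequence of at most two earlier lines. Let $L_s(\phi)$ be the least number of lines in a refutation, with $L_s(\phi)=\infty$ for satisfiable $\phi$.

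Logarithms are to base $2$. Throughout, $n=2^k$ is sufficiently large and $G$ is a graph on $V=\{0,1\}^k$. A set is \emph{homogeneous} if it is a clique or an independent set, and $\hom(G)$ is the largest size of such a set.

We use the formula of~\cite{LPRT}, with the size $K$ of the homogeneous set as a parameter. The formula $\Psi_{G,K}$ has a variable $y$ and, for each \emph{index} $i\in[K]$, a block $x^i$ of $k$ variables. Write $x^i\ne u$ for the clause saying that this block differs from the string $u$. For all distinct $i,i'$ and all $u,v\in V$ there is a clause
\[
\begin{array}{rl}
x^i\ne u\ \vee\ x^{i'}\ne v&\text{if }u=v,\\
y\ \vee\ x^i\ne u\ \vee\ x^{i'}\ne v&\text{if $u,v$ are adjacent},\\
\neg y\ \vee\ x^i\ne u\ \vee\ x^{i'}\ne v&\text{otherwise}.
\end{array}
\]
Thus $\Psi_{G,K}$ is unsatisfiable exactly when $\hom(G)<K$. The main theorem of~\cite{LPRT} says that $L_1(\Psi_{G,K})\ge n^{\Omega(\log n)}$ for $K=c\log n$. Ours is the following.

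\begin{theorem}\label{thm:main}
Fix $c>0$ and let $K=\lceil c\log n\rceil$. For every graph $G$ on $n$ vertices and every $1\le s\le(\log n)^{1/8}$,
\[
L_s(\Psi_{G,K})\ge n^{\Omega(\log n/(s^7\log\log n))},
\]
where the implied constant depends only on $c$.
\end{theorem}

For constant $s$ we can remove the factor $\log\log n$, and also treat every $K$.

\begin{theorem}\label{thm:const}
For every $s$ there is a constant $\kappa$ such that, for every graph $G$ on $n$ vertices and every $K$,
\[
L_s(\Psi_{G,K})\ge n^{(\log n)/\lambda^{\kappa}},
\qquad\text{where }
\lambda=\log\Big(4+\min\Big\{\frac{\hom(G)}{\log n},\,\log n\Big\}\Big).
\]
\end{theorem}

If $K>\hom(G)$, then exhaustive search over $\hom(G)+1$ blocks gives a refutation of length $n^{O(\hom(G))}$. So for constant $s$ and a $c$-Ramsey graph $G$ we have $L_s(\Psi_{G,K})=n^{\Theta(\log n)}$ for \emph{all} $K>\hom(G)$. For an arbitrary graph we have $\lambda=O(\log\log n)$, which gives the bound $n^{(\log n)^{1-o(1)}}$.

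\subsection{Open problems}

One can move from the binary towards the unary encoding by cutting the name of a vertex into digits of $s$ bits, with one variable for each index, digit and value of that digit (compare~\cite{dREGR}). Replacing each such variable by the term it stands for turns a resolution refutation into a $\Res(s)$ refutation of $\Psi_{G,K}$ of the same length. Hence Theorem~\ref{thm:main} gives superpolynomial resolution bounds for digits with up to $2^{(\log n)^{1/8}}$ values. The unary encoding has a single digit with $n$ values, and proving it hard for every Ramsey graph remains open.

We also do not know whether Theorem~\ref{thm:const} holds with no dependence on $\lambda$.

\subsection{Patterns and densities}

A \emph{pattern} is a string $p\in\{0,1,*\}^k$. Its size $|p|$ is the number of positions that are not stars, and $C_p$ is the set of vertices agreeing with it. Let $J(w)$ be the number of patterns of size at most $w$. The standard estimate $J(w)\le(2ek/w)^w$ shows that, for $1\le a\le k$,
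\begin{equation}\label{eq:count}
j=\Big\lfloor\frac{a}{64\log(2k/a)}\Big\rfloor
\quad\text{satisfies}\quad J(2j)\le2^{a/4}.
\end{equation}
The next lemma is the cleaning step of~\cite{LPRT}.

\begin{lemma}\label{lem:clean}
Let $S\subseteq V$, $w\ge0$ and $N>0$. There is $T\subseteq S$ with $|S\setminus T|<NJ(w)$ such that each set $T\cap C_p$ with $|p|\le w$ is empty or has at least $N$ elements.
\end{lemma}

\begin{proof}
While some pattern violates the conclusion, delete the remaining vertices that agree with it. No pattern is used twice.
\end{proof}

For probability measures $\mu,\nu$ on $V$, let $d(\mu,\nu)$ be the probability that independent samples from $\mu$ and $\nu$ are adjacent. A nonempty set or a single vertex stands for the uniform measure on it, and the two sets in $d(A,B)$ may overlap. We call $\mu$ \emph{$(b,\epsilon)$-sparse} if $d(\mu,\mu)\le\epsilon$ and $\mu(v)\le2^{-b}$ for all $v$.

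We use the theorem of Erd\H{o}s and Szemer\'edi~\cite{ES} (see also~\cite{Liu}): if $2\le q\le M$, then a graph on $M$ vertices with at most $\binom M2/q$ edges has a homogeneous set of size $\Omega(q\log M/\log q)$, with an absolute implied constant.

\begin{lemma}\label{lem:ES}
If $G$ has a $(b,1/q)$-sparse measure and $4\le q\le2^{b/2}$, then $\hom(G)=\Omega(qb/\log q)$.
\end{lemma}

\begin{proof}
Take $M=\lfloor2^{b/2}\rfloor$ independent samples. They are distinct with probability more than $1/2$, and at most $(2/q)\binom M2$ pairs are adjacent with probability at least $1/2$. Apply the Erd\H{o}s--Szemer\'edi theorem to an outcome with both properties.
\end{proof}

\subsection{The clique formula and the Adversary}

Let $\clique(G)$ be $\Psi_{G,K}$ with $y$ set to $1$. Setting $y=0$ gives $\clique(\bar G)$. A lower bound for either formula is a lower bound for $\Psi_{G,K}$.

We will confine each index $i$ to its own nonempty set $T_i\subseteq V$. Given an integer $j\ge1$, an \emph{$i$-cell} is a nonempty set $T_i\cap C_p$ with $|p|<j$. The following lemma adapts the Adversary strategy of~\cite{LPRT} to this setting.

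\begin{lemma}\label{lem:game}
Let $t\ge3$ be an integer, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The set $T_1\cup\dots\cup T_K$ is a clique, and every cell has at least $t$ elements.
\item[(b)] For some $M>0$ and $0<\delta\le1$, we have $d(A,B)\ge\delta$ whenever $i\ne i'$, $A\subseteq T_i$, $B\subseteq T_{i'}$ and $|A|,|B|\ge M$. Furthermore at most $P$ different sets are cells, and each has at least $P(2/\delta)^tM$ elements.
\end{enumerate}
Then every refutation of $\clique(G)$ has a line that no decision tree of depth at most $jt/3$ computes correctly on $T_1\times\dots\times T_K$.
\end{lemma}

\begin{proof}
The Adversary keeps a set $I$ of \emph{fixed} indices, with pairwise adjacent vertices $v^i\in T_i$ for $i\in I$. For $I'\subseteq I$ let $\Gamma(I')$ be the common neighbourhood of $\{v^i:i\in I'\}$, with $\Gamma(\emptyset)=V$. In case (b) he also maintains
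\begin{equation}\label{eq:inv}
|X\cap\Gamma(I')|\ge\delta^{|I'|}|X|
\quad\text{for all $I'\subseteq I$, all $i'\notin I'$ and all $i'$-cells $X$.}
\end{equation}
These conditions hold for $I=\emptyset$ and survive the removal of indices from $I$.

We claim that if $|I|<t$ and $i\notin I$, then he can fix $i$ at a vertex of any given $i$-cell $X$. In case (a) any unused vertex of $X$ will do. In case (b) there are at least $P2^tM$ candidates in $X\cap\Gamma(I)$. Consider the sets $Y=X'\cap\Gamma(I')$, where $I'\subseteq I$ and $X'$ is an $i'$-cell for some $i'\notin I'\cup\{i\}$. There are at most $P2^t$ of them, and each has size at least $M$ by~\eqref{eq:inv}. For each $Y$, fewer than $M$ vertices $v\in T_i$ have $d(v,Y)<\delta$. So some candidate has $d(v,Y)\ge\delta$ for every $Y$, and choosing it preserves~\eqref{eq:inv}.

Now let a Prover query and forget variables, and let $p^i$ be the pattern she remembers for index $i$. The Adversary keeps $i$ fixed, at a vertex agreeing with $p^i$, exactly when $|p^i|\ge j$. Otherwise he keeps $T_i\cap C_{p^i}$ nonempty. He answers a query to a fixed index according to $v^i$. He answers any other query according to a vertex of $T_i\cap C_{p^i}$, which he chooses by the claim if $|p^i|$ is about to reach $j$. This works as long as the Prover holds at most $jt$ values. In particular her memory always extends to a point of $T_1\times\dots\times T_K$.

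Suppose that every line has a tree of depth at most $jt/3$. The Prover evaluates the tree of the last line and obtains $0$. Whenever she holds a branch giving $0$ for a derived line, she evaluates the trees of its premises. By soundness one of them gives $0$, and she forgets everything except that branch. She never holds more than $jt$ values, and eventually holds just a branch giving $0$ for a clause of $\clique(G)$. At most $t/3\le t-2$ indices are now fixed. By the claim, the Adversary can arrange that both indices of this clause are fixed, consistently with her memory. Her memory therefore extends to a point of $T_1\times\dots\times T_K$ that satisfies the clause, a contradiction.
\end{proof}

\section{Lower bounds for constant $s$}

A \emph{restriction} $\rho$ consists of a pattern $\rho^i$ for each index. We write $D(F|_\rho)$ for the decision tree depth of the formula $F$ under $\rho$. We need the switching lemma of Segerlind, Buss and Impagliazzo~\cite{SBI} in the following form.

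\begin{lemma}\label{lem:SBI}
Let $\cT$ be a class of terms with at most $s$ literals, closed under deleting literals, and let $\beta$ be a positive integer. Suppose that, for every positive integer $u$ and any $\beta u$ nonempty terms of $\cT$ on pairwise disjoint variables, the random restriction $\rho$ satisfies none of them with probability at most $2^{-u}$. Then for every disjunction $F$ of terms of $\cT$ and every positive integer $u$,
\[
\Pr\big[D(F|_\rho)>u(3s\beta)^s\big]\le2^{-u}.
\]
\end{lemma}

\begin{proof}
We prove the statement with depth $u(3s\beta)^w$ for $w$-DNFs, by induction on $w\le s$. It holds if $F$ is constant or has $\beta u$ disjoint terms. Otherwise some set of at most $s\beta u$ variables meets every term. Each assignment to this set leaves a $(w-1)$-DNF, to which we apply the induction hypothesis with $u+s\beta u$ in place of $u$. By the union bound, with probability at least $1-2^{-u}$ all of them become shallow. Querying the set first then gives depth at most $s\beta u+2s\beta u(3s\beta)^{w-1}\le u(3s\beta)^w$.
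\end{proof}

To use this lemma we need a set of vertices on which $G$ is dense and whose bits are close to uniform. We get both properties at once by measuring sets differently. For $0<\gamma<1$ put
\[
\Phi(S)=\max_p\frac{|S\cap C_p|}{|C_p|^{1-\gamma}}.
\]
Then $\Phi(V)=2^{\gamma k}$ and $\Phi(S)\le|S|^\gamma$. Call a nonempty set $S$ \emph{tight} if $S\subseteq C_{p_0}$ for a pattern $p_0$ attaining the maximum. Every nonempty set has a tight subset with the same value of $\Phi$. If $S$ is tight, then $\Phi(A)\ge\Phi(S)|A|/|S|$ for all $A\subseteq S$, and
\begin{equation}\label{eq:tight}
|S\cap C_p|\le2^{-(1-\gamma)|p|}|S|
\quad\text{for every pattern $p$ that sets only stars of $p_0$.}
\end{equation}
Property~\eqref{eq:tight} is the notion of density used in lifting theorems~\cite{GLMWZ}. The next proof is the recursion of Erd\H{o}s and Hajnal~\cite{EH}, with $\Phi$ in place of cardinality.

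\begin{lemma}\label{lem:tight}
Let $a,h$ be positive integers with $h(a+1)\le\gamma k/2$, and let $\delta=2^{-h}$. If $G$ has no $(k/2,5\delta)$-sparse measure, then there is a tight set $S$ such that $d(A,B)\ge\delta$ for all $A,B\subseteq S$ of size at least $2^{-a}|S|$.
\end{lemma}

\begin{proof}
Suppose there is no such set. We show by induction on $i$ that every $S$ with $\Phi(S)\ge2^{\gamma k/2+i(a+1)}$ supports a $(k/2,\,2^{-i}+4\delta)$-sparse measure. Taking $S=V$ and $i=h$ then gives a contradiction.

For $i=0$ we have $|S|\ge2^{k/2}$ and take the uniform measure. For $i>0$ we may assume that $S$ is tight, so there are $A,B\subseteq S$ of size at least $2^{-a}|S|$ with $d(A,B)<\delta$. At least half of the vertices $v\in A$ have $d(v,B)\le2\delta$. Apply the induction hypothesis to them to get a measure $\mu_1$. At least half of the vertices $v\in B$ have $d(\mu_1,v)\le4\delta$. Apply it to these to get $\mu_2$. Then $\mu=(\mu_1+\mu_2)/2$ satisfies
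\[
d(\mu,\mu)\le\tfrac12(2^{-(i-1)}+4\delta)+\tfrac12\cdot4\delta=2^{-i}+4\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Implied constants may depend on $s$. We distinguish two cases, according to a constant $\kappa_0$ chosen in the first.

\smallskip
\emph{Case 1: $\hom(G)\ge k^{\kappa_0}$.}
Complementing if necessary, assume that $G$ has a clique of this size. Put $J=J(s)$, $\beta=skJ^s$ and $t=3k^2(3s\beta)^s$. These are polynomial in $k$, and we choose $\kappa_0$ so that $k^{\kappa_0}\ge tJ$. By Lemma~\ref{lem:clean} there is a nonempty clique $T$ such that each nonempty $T\cap C_p$ with $|p|\le s$ has at least $t$ elements.

Choose each $\rho^i$ independently and uniformly from the patterns of size at most $s$ that agree with some vertex of $T$. Let $\cT$ consist of the terms with at most $s$ literals that are true at some point of $T^K$. Each of them is satisfied by $\rho$ with probability at least $J^{-s}$. Among $\beta u$ terms on disjoint variables, each index occurs in at most $k$, so we can greedily find $J^su$ terms on disjoint sets of indices. They are satisfied independently, and the hypothesis of Lemma~\ref{lem:SBI} follows.

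Suppose that $\clique(G)$ has a refutation with fewer than $2^{k^2}$ lines. Deleting the terms outside $\cT$ from a line does not change its values on $T^K$. So Lemma~\ref{lem:SBI} with $u=k^2$ gives a restriction for which every line has a tree of depth at most $t/3$ on the product of the sets $T_i=T\cap C_{\rho^i}$. This contradicts Lemma~\ref{lem:game}(a) with $j=1$.

\smallskip
\emph{Case 2: $\hom(G)<k^{\kappa_0}$.}
Now $\log(4+\hom(G)/k)=O(\lambda)$. By Lemma~\ref{lem:ES} there is a positive integer $h=O(\lambda)$ such that $G$ has no $(k/2,5\delta)$-sparse measure for $\delta=2^{-h}$. Put
\[
\gamma=\frac{2^{-s}}{4s},\qquad
a=\Big\lfloor\frac{\gamma k}{4h}\Big\rfloor,\qquad
t=\Big\lfloor\frac a{8h}\Big\rfloor,
\]
take $j$ from~\eqref{eq:count}, and let $J=J(2j)$. Each of $a,t,j$ is at least $k/\lambda^{O(1)}$, and $\lambda=O(\log k)$.

Let $S\subseteq C_{p_0}$ be the tight set given by Lemma~\ref{lem:tight}, and call the stars of $p_0$ \emph{free} positions. Apply Lemma~\ref{lem:clean} with $w=2j$ and $N=\gamma|S|/(2J)$. The resulting set has $|T|\ge(1-\gamma/2)|S|\ge2^{-\gamma}|S|$. By~\eqref{eq:tight}, a uniform vertex of $T$ takes prescribed values on $w$ free positions with probability at most $2^{-(1-2\gamma)w}$, for every $w$.

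Let $\alpha=j/(8k)$. Independently for each index, choose a uniform vertex $z^i\in T$ and a set $R^i$ containing each free position independently with probability $\alpha$. Condition each $R^i$ on the event $|R^i|\le j$, which fails with probability at most $\binom kj\alpha^j\le2^{-j}$. Let $\rho^i$ agree with $z^i$ on $R^i$ and have stars elsewhere.

Let $\cT$ consist of all terms with at most $s$ literals on free positions, and consider $\beta u$ disjoint ones. Say that a term is \emph{covered} if $\rho$ sets all its variables. Given the sets $R^i$, if $w$ terms are covered then the probability that none is satisfied is at most
\[
\big(2^{2\gamma s}(1-2^{-s})\big)^w\le(1-2^{-s-1})^w.
\]
Without the conditioning, the terms are covered independently, each with probability at least $\alpha^s$. They involve at most $s\beta u$ indices. So, for large $k$, the probability that $\rho$ satisfies none of them is at most
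\[
(1-2^{-j})^{-s\beta u}(1-\alpha^s2^{-s-1})^{\beta u}\le(1-\alpha^s2^{-s-2})^{\beta u}.
\]
Thus Lemma~\ref{lem:SBI} applies with $\beta=\lceil2^{s+2}\alpha^{-s}\rceil=\lambda^{O(1)}$.

For every outcome, the sets $T_i=T\cap C_{\rho^i}$ satisfy Lemma~\ref{lem:game}(b) with $P=J$ and $M=2^{-a}|S|$. Indeed each cell is $T\cap C_p$ for some $|p|\le2j$, and
\[
P(2/\delta)^tM\le2^{-a/2}|S|\le N.
\]
On $T^K$ each line of a refutation agrees with a disjunction of terms of $\cT$, obtained by substituting the bits of $p_0$. Lemmas~\ref{lem:game} and~\ref{lem:SBI} now show that every refutation has at least $2^u$ lines, where
\[
u=\Big\lfloor\frac{jt}{3(3s\beta)^s}\Big\rfloor\ge\frac{k^2}{\lambda^{O(1)}}.\qedhere
\]
\end{proof}

\section{Lower bounds for growing $s$}

Let $\pi$ be the distribution on patterns in which each position is independently a star with probability $1/(20s)$, and otherwise a uniform bit. H\aa stad's switching lemma~\cite{Hastad}, in its decision tree form~\cite{Thapen}, gives
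\begin{equation}\label{eq:hastad}
\Pr_{\rho\sim\pi^K}\big[D(F|_\rho)>h\big]\le2^{-h}
\end{equation}
for every $s$-DNF $F$ and every $h\ge0$. Such a restriction leaves each index its own subcube of about $n^{1/(20s)}$ vertices, and a Ramsey graph need not have any edges between two sets of this size. We will show that, after a mild conditioning of $\pi$, the subcubes have subsets between which $G$ is dense.

For the next definition and lemma, let $K,m\ge2$ and $a,r$ be positive integers, with
\begin{equation}\label{eq:param}
\theta=\frac1{4K^3},\qquad
\delta=\frac{\theta^{m^2}}{m^3},\qquad
2^{-a}\le\delta,\qquad r\ge2am.
\end{equation}

\begin{definition}
Let $Y,Y'\subseteq V$ have the same size, a positive multiple of $2^a$. A \emph{piece} of $Y$ is a subset of size $2^{-a}|Y|$. A \emph{sparse matching} is a list of pairs $(A_l,B_l)$ with $d(A_l,B_l)<\delta$, where the $A_l$ are disjoint pieces of $Y$ and the $B_l$ are disjoint pieces of $Y'$. The pair $(Y,Y')$ is \emph{bad} if it has a sparse matching of length at least $2^a/(2K)$.
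\end{definition}

Each piece is tiny, but the matching of a bad pair covers at least a $1/(2K)$ fraction of $Y$. This lets us select a piece by picking a random vertex, in the manner of dependent random choice~\cite{FS}, at a cost in probability that does not depend on $a$.

\begin{lemma}\label{lem:main}
Suppose that $G$ has no $(r/2,2/m)$-sparse measure. Take any probability distribution on a finite set, and associate with each of its points $p$ a set $X(p)$ of $2^r$ vertices. Then there are an event $\cE$ with $\Pr[\cE]\ge\theta^m$ and sets $Y(p)\subseteq X(p)$, for $p\in\cE$, such that
\begin{enumerate}
\item the sets $Y(p)$ have the same size, a positive multiple of $2^a$;
\item if $p,p'$ are drawn independently, conditioned on $\cE$, then $(Y(p),Y(p'))$ is bad with probability at most $1/K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that no such event and sets exist. We construct a sparse measure. For every ordered bad pair fix, once and for all, a sparse matching that witnesses its badness.

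Consider the following experiment. Draw $p_1,\dots,p_m$ independently and set $Y_i=X(p_i)$. In round $i=1,\dots,m$, pick a uniform vertex $v_i\in Y_i$, and then treat each $i'>i$ as follows. If $(Y_i,Y_{i'})$ is bad and $v_i$ lies in a piece $A_l$ of its matching, replace $Y_{i'}$ by $B_l$ and record the \emph{label} $l$. Otherwise the experiment fails. At the start of round $i$, the sets $Y_i,\dots,Y_m$ all have size $2^{r-a(i-1)}$.

In a successful run, let $F_i$ be the intersection of $Y_i$ with all the pieces $A_l$ used in round $i$. We will find a run in which the sets $F_i$ are large and the densities between them are small.

\smallskip
\emph{The experiment succeeds with probability at least $\theta^{m^2}$.}
Reveal the choices in the order $p_1,v_1,p_2,v_2,\dots$. After the first $i-1$ pairs, let $\cE_i$ be the set of values $p$ for which $X(p)$ would pass the first $i-1$ rounds, and let $Y^{(i)}(p)$ be what would remain of it. The event $\cE_1$ is certain, and success means that $p_i\in\cE_i$ for all $i$.

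Suppose that $\Pr[\cE_i]\ge\theta^{i-1}$. By our assumption, two independent samples from $\cE_i$ give a bad pair of sets $Y^{(i)}$ with probability more than $1/K^2$. For a bad pair, a uniform vertex of the first set lies in the matching with probability at least $1/(2K)$. So, given $p_i\in\cE_i$, the ratio $\Pr[\cE_{i+1}]/\Pr[\cE_i]$ has expectation at least $2\theta$ over the choice of $p_i$ and $v_i$. As it lies in $[0,1]$, it is at least $\theta$ with probability at least $\theta$. Hence with probability at least $\theta^i$ we have both $p_i\in\cE_i$ and $\Pr[\cE_{i+1}]\ge\theta^i$. The product of these probabilities is $\theta^{m(m+1)/2}\ge\theta^{m^2}$.

\smallskip
\emph{The sets $F_i$ are rarely small.}
Fix $p_1,\dots,p_m$ and the first $i-1$ rounds. There are at most $2^{a(m-i)}$ possibilities for $F_i$, and $v_i$ lies in the one that occurs. Therefore
\begin{equation}\label{eq:size}
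\Pr\big[\text{success and }|F_i|<2^{r/2}\big]
\le\frac{2^{a(m-i)}\,2^{r/2}}{2^{r-a(i-1)}}\le2^{-a}\le\delta.
\end{equation}

\smallskip
\emph{The densities are rarely large.}
Let $i<i'$. Fix $p_1,\dots,p_m$ and the first $i$ rounds, so that $Y_{i'}$ is now some piece $B_l$. In each of the next $i'-i-1$ rounds, a given vertex of $Y_{i'}$ is retained with conditional probability at most $2^{-a}$, because the vertex picked in that round must fall in one particular piece. If round $i'$ is reached, then $|Y_{i'}|=2^{-a(i'-i-1)}|B_l|$. So for each $v\in B_l$, the probability of success with $v_{i'}=v$ is at most $1/|B_l|$. Averaging over $v_i$, the probability of success with $v_i$ and $v_{i'}$ adjacent is at most $\sum_l2^{-a}d(A_l,B_l)\le\delta$. This holds for every history before round $i$, so
\begin{equation}\label{eq:adj}
\Pr[\text{success and $v_i,v_{i'}$ are adjacent}]\le\delta.
\end{equation}

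Now condition on $p_1,\dots,p_m$ and on all the labels of a successful run. Since the matchings were fixed in advance, this determines every set occurring in the run. A tuple $(v_1,\dots,v_m)$ produces these labels exactly when it lies in $F_1\times\dots\times F_m$, and all such tuples are equally likely. The conditional probability that $v_i,v_{i'}$ are adjacent is thus $d(F_i,F_{i'})$. By~\eqref{eq:adj} and Markov's inequality,
\begin{equation}\label{eq:dens}
\Pr\big[\text{success and }d(F_i,F_{i'})>1/m\big]\le m\delta.
\end{equation}

\smallskip
The events in~\eqref{eq:size} and~\eqref{eq:dens} have total probability at most $m\delta+\binom m2m\delta<m^3\delta=\theta^{m^2}$. Some successful run avoids all of them. For this run, let $\mu$ be the average of the uniform measures on $F_1,\dots,F_m$. Then $\mu(v)\le2^{-r/2}$ for all $v$. The pairs $i=i'$ contribute at most $1/m$ to $d(\mu,\mu)$, and so do the pairs $i\ne i'$. Thus $\mu$ is $(r/2,2/m)$-sparse, a contradiction.
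\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\hom(G)<K$. Implied constants depend only on $c$. Put
\[
r=\Big\lfloor\frac k{40s}\Big\rfloor,\qquad
m=\lceil Cs\log(2s)\rceil,\qquad
a=\Big\lfloor\frac r{2m}\Big\rfloor.
\]
If the constant $C$ is large enough in terms of $c$, then by Lemma~\ref{lem:ES} there is no $(r/2,2/m)$-sparse measure. Define $\theta,\delta$ by~\eqref{eq:param} and $j$ by~\eqref{eq:count}, and let $t=\lfloor a/(4\log(2/\delta))\rfloor$. We have
\[
a=\Theta\Big(\frac k{s^2\log(2s)}\Big),\qquad
\log(1/\delta)=O\big(s^2\log^2(2s)\log k\big).
\]
Since $s\le k^{1/8}$, for large $k$ the inequalities in~\eqref{eq:param} hold, $j\ge1$, $t\ge3$ and $2K\le2^{a/4}$. Moreover
\begin{equation}\label{eq:jt}
jt=\Omega\Big(\frac{k^2}{s^6\log^5(2s)\log k}\Big).
\end{equation}

Let $\pi'$ be $\pi$ conditioned on having at least $r$ stars, an event of probability at least $1/2$. For each such pattern choose a set $X(p)\subseteq C_p$ of size $2^r$. Lemma~\ref{lem:main}, applied to $\pi'$, gives an event $\cE$ and sets $Y(p)$ of a common size $N_0$. Draw $\rho^1,\dots,\rho^K$ independently from $\pi'$ conditioned on $\cE$, and write $Y_i=Y(\rho^i)$. With probability at least $1/2$, no pair $(Y_i,Y_{i'})$ with $i<i'$ is bad.

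Consider such an outcome. For each pair $i<i'$ take a longest sparse matching, and delete its pieces from $Y_i$ and from $Y_{i'}$. Each matching covers less than a $1/(2K)$ fraction of either set, so the remaining sets $S_i\subseteq Y_i$ have more than $N_0/2$ elements. Let $M=2^{-a}N_0$. If $A\subseteq S_i$ and $B\subseteq S_{i'}$ have size at least $M$, then $d(A,B)\ge\delta$. Otherwise, by averaging, they would contain pieces with density less than $\delta$, and we could lengthen the matching.

Put $J=J(2j)$ and apply Lemma~\ref{lem:clean} to each $S_i$, with $w=2j$ and $N=N_0/(2J)$. We obtain nonempty sets $T_i\subseteq C_{\rho^i}$. There are at most $P=KJ$ cells, each of size at least $N$, and
\[
P(2/\delta)^tM\le K2^{-a/2}N_0\le N.
\]
By Lemma~\ref{lem:game}(b), for this outcome every refutation of $\clique(G)$ has a line $F$ with $D(F|_\rho)>jt/3$.

On the other hand, our distribution gives each restriction at most $(2\theta^{-m})^K$ times its probability under $\pi^K$. So by~\eqref{eq:hastad}, a refutation with $L$ lines satisfies
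\[
\tfrac12\le L\,(2\theta^{-m})^K\,2^{-jt/3}.
\]
Here $K\log(2\theta^{-m})=O(km\log k)\le k^{9/8+o(1)}$, while $jt\ge k^{5/4-o(1)}$ by~\eqref{eq:jt}. Hence $\log L=\Omega(jt)=\Omega\big(k^2/(s^7\log k)\big)$, as required.
\end{proof}

\end{document}
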